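\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[twoside=false]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\hsst}{\text{-}\mathrm{sst}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
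\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mbar}{\overline{\mathsf{M}}}
\newcommand{\Mst}{\mathfrak{M}}

\title[Gelfand--MacPherson correspondences with minimal group]{Gelfand--MacPherson correspondences with minimal group for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franzen's Gelfand--MacPherson correspondence describes the moduli spaces of an acyclic quiver as GIT quotients of quiver Grassmannians. We extend it to quivers with oriented cycles and relations, and to a sharp range of linearizations. We then show that the group can be removed exactly for fine moduli spaces of stable modules: such a space is itself a quiver Grassmannian, for the same quiver and the same dimension vector. In contrast, for a divisible dimension vector of a quiver with many parallel arrows, in characteristic zero, Franzen's group is the smallest possible.
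\end{abstract}

\maketitle

\section{Introduction}

Gelfand and MacPherson \cite{GM} observed that point configurations in a projective space, up to projective equivalence, can be traded for torus orbits in a Grassmannian. Kapranov \cite{Kap} turned this into an isomorphism of GIT quotients. Both quotients are moduli spaces of representations of a subspace quiver, and Hu and Kim \cite{HK} extended the isomorphism to bipartite quivers.

The most general version known to us is due to Franzen \cite[Sect.~9]{Fra}. Let $Q$ be an acyclic quiver, $\alpha$ a dimension vector and $\theta$ a stability parameter. Let $\alpha^+$ and $\alpha^-$ be the restrictions of $\alpha$ to the vertices with $\theta_i\geq 0$ and $\theta_i\leq 0$. Write $G(\beta)=\prod_i\GL_{\beta_i}$, and $PG(\beta)$ for its quotient by the scalars. Franzen constructs a projective representation $P^+$, an injective representation $I^-$, and isomorphisms
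\begin{equation}\label{e:franzen}
\Gr^\alpha(P^+)^{\sst}/\!\!/PG(\alpha^+)\;\cong\; M^{\theta\hsst}(Q,\alpha)\;\cong\;\Gr_\alpha(I^-)^{\sst}/\!\!/PG(\alpha^-).
\end{equation}
Here $\Gr^\alpha$ and $\Gr_\alpha$ are the Grassmannians of quotients and of subrepresentations of dimension vector $\alpha$. The linearizations depend on an integer $N$, which is assumed to be sufficiently large.

We remove the hypotheses of this theorem and investigate how much of the group is needed. We first show that \eqref{e:franzen} holds for every algebra $A=kQ/J$, where $Q$ may have oriented cycles and $J$ is any ideal. It comes from isomorphisms of stacks, and it holds for every $N\geq 1$. The two linearizations are ample for $N>\max_i\theta_i$ and $N>\max_i(-\theta_i)$, respectively (Theorem~\ref{t:general}). In general none of these bounds can be lowered.

Our main result, Theorem~\ref{t:fine}, is that often no group is needed. Suppose that all semi-stable $A$-modules of dimension vector $\alpha$ are stable and that there is a universal family. This holds, for instance, if $\alpha$ is indivisible and $\theta$ is generic. We construct $A$-modules $X$ and $Y$ such that
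\begin{equation}\label{e:main}
\Gr^\alpha(X)\;\cong\; M^{\theta\hsst}(A,\alpha)\;\cong\;\Gr_\alpha(Y)
\end{equation}
as schemes, and such that the tautological families are universal. Thus every $\alpha$-dimensional quotient of $X$ is stable, and every stable module of dimension vector $\alpha$ occurs exactly once. The module $X$ is finitely presented, and $X$ and $Y$ are finite-dimensional if $A$ is. Conversely, the two assumptions are necessary for a correspondence of stacks whose group consists of the scalars.

Now let $d=\gcd(\alpha)>1$. For a Schur root $\alpha$, Schofield \cite{Sch} showed that the moduli space is birational to a quotient of a space of matrix tuples by $\PGL_d$. Together with \eqref{e:main}, this suggests a correspondence with group $\GL_d$ for generic $\theta$. Theorem~\ref{t:minimal} shows that this is false. In characteristic zero, if each arrow of $Q$ has enough parallel arrows, then any reductive group which gives a correspondence of stacks on some $\Gr^\alpha(X)$ contains $G(\alpha^+)$. For these quivers and generic $\theta$ we therefore know the smallest group: it is $\Gm$ if $d=1$, and $G(\alpha^+)$ otherwise. We do not determine the smallest group for every quiver and every stability parameter.

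The idea behind \eqref{e:main} is easiest to explain for a projective moduli space. We let $X$ be the module of global sections of a high twist of the universal family. By Serre vanishing, homomorphisms from $X$ to a module of bounded dimension are controlled by homomorphisms from stable modules to it, and for those we have Schur's lemma. For the lower bound, a correspondence makes $\Hom(X,-)$ a vector bundle on the moduli stack. This bundle is additive on direct sums, which forces it to have the Chern classes of a sum of tautological bundles.

Several ingredients have precedents. Grassmannians of projective and injective modules were identified with framed moduli spaces by Reineke \cite{Rei08}; see also Engel and Reineke \cite{ER} and, for relations and cycles, Fedotov \cite{Fed}. Huisgen-Zimmermann \cite{HZ} studied when a Grassmannian of quotients of a projective module classifies the modules with a given top. Every projective variety is abstractly a quiver Grassmannian \cite{HZ,Rei13,Hil,Rin}, but these results do not allow one to prescribe the dimension vector and the tautological family. The closest precedent for \eqref{e:main} is Hille's construction \cite{Hil} from homogeneous coordinate rings, which treats the dimension vector $(1,\ldots,1)$ for Beilinson and Kronecker quivers. Describing the diagonal of a moduli space by homomorphisms goes back to \cite{ES,KW}, and a single object which tests semi-stability appears for bundles on curves in \cite{Hei}. Obstructions to universal families on quiver moduli are studied in \cite{RS}. Bounding ranks by approximating a classifying space is an idea used in \cite{AW}.

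Sections~\ref{s:families}, \ref{s:moduli} and~\ref{s:grass} set up families, moduli spaces and Grassmannians. Section~\ref{s:projective} determines the semi-stable locus of $\Gr^\alpha(P^+)$. Section~\ref{s:sections} constructs the module $X$, and Section~\ref{s:thick} prepares the lower bound. The three theorems are stated and proved in Section~\ref{s:correspondence}. The subspace quiver and the generalized Kronecker quiver serve as examples.

\section{Modules and families}\label{s:families}

Let $k$ be an algebraically closed field. Schemes are of finite type over $k$, and points are closed points. Let $Q$ be a finite quiver with vertices $Q_0$, arrows $Q_1$, and source and target maps $s,t$. Loops and oriented cycles are allowed. Let $A=kQ/J$ for a two-sided ideal $J$; every finitely generated algebra has this form. We write $\epsilon_i$ for the idempotent at $i$ and regard left $A$-modules as representations of $Q$.

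A \emph{family} $\EE$ of $A$-modules over a scheme $T$ consists of vector bundles $\EE_i$ and maps $\EE_a\colon\EE_{s(a)}\to\EE_{t(a)}$ which satisfy the relations in $J$. For a quasi-coherent $A\otimes\OO_T$-module $\FF$ we define the sheaf $\CC(\FF,\EE)=\EE^\vee\otimes_{A\otimes\OO_T}\FF$. It has the presentation
\begin{equation}\label{e:presentation}
\bigoplus_{a\in Q_1}\EE_{t(a)}^\vee\otimes\FF_{s(a)}\longrightarrow\bigoplus_{i\in Q_0}\EE_i^\vee\otimes\FF_i\longrightarrow\CC(\FF,\EE)\longrightarrow 0,
\end{equation}
where the first map is $\xi\otimes x\mapsto \xi\EE_a\otimes x-\xi\otimes\FF_ax$. Its formation commutes with arbitrary base change. For every quasi-coherent sheaf $\KK$ on $T$ we have
\begin{equation}\label{e:adjunction}
\Hom_{\OO_T}(\CC(\FF,\EE),\KK)=\Hom_{A\otimes\OO_T}(\FF,\EE\otimes\KK).
\end{equation}
In particular, the dual of its fiber at a point $x$ is $\Hom_A(\FF_x,\EE_x)$, where $\FF_x$ and $\EE_x$ denote the fibers.

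For an $A$-module $X$ we abbreviate $\CC(X,\EE)=\CC(X\otimes\OO_T,\EE)$. The dual of this sheaf is $\sHom_A(X,\EE)$. If $X$ is finitely generated then $\CC(X,\EE)$ is coherent, because $\CC(-,\EE)$ is right exact and $\CC(A\epsilon_i,\EE)=\EE_i^\vee$.

\section{Quiver moduli}\label{s:moduli}

Fix a dimension vector $\alpha\neq0$, vector spaces $V_i$ of dimension $\alpha_i$, and $\theta\in\Z^{Q_0}$ with $\theta(\alpha):=\sum_i\theta_i\alpha_i=0$. Put $|\alpha|=\sum_i\alpha_i$. We use the sign convention of \cite{Fra}. So a finite-dimensional module $M$ with $\theta(M)=0$ is \emph{semi-stable} if $\theta(U)\leq0$ for all submodules $U$, and \emph{stable} if moreover the inequality is strict for $U\neq0,M$. We call a finite-dimensional module \emph{negative} if $\theta(U)<0$ for all its non-zero submodules $U$. All three conditions are open in families, since having a submodule of a given dimension vector is a closed condition.

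\begin{lem}\label{l:schur}
\leavevmode
\begin{enumerate}
\item Every homomorphism from a semi-stable module to a negative module is zero.
\item Every non-zero homomorphism from a semi-stable module to a stable module of the same dimension vector is an isomorphism.
\item A module $M$ with $\theta(M)=0$ which is not semi-stable has a non-zero negative quotient.
\end{enumerate}
\end{lem}

\begin{proof}
Quotients of a semi-stable module satisfy $\theta\geq0$. Applying this to the image gives (1) and (2). For (3), among the submodules on which $\theta$ is largest choose a maximal one, $U$. Then $\theta(U)>0$, so $U\neq M$, and $M/U$ is negative.
\end{proof}

Let $R=R(A,\alpha)$ be the closed subscheme of $R(Q,\alpha)=\bigoplus_a\Hom(V_{s(a)},V_{t(a)})$ defined by $J$. The group $G=G(\alpha)=\prod_i\GL(V_i)$ acts on it by change of basis. A function $u$ on an invariant open subscheme \emph{has weight} $\theta$ if
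\[
u(g\cdot M)=\chi_\theta(g)\,u(M),\qquad \chi_\theta(g)=\prod_i\det(g_i)^{-\theta_i}.
\]
We use the following standard facts from \cite{Kin,MFK}. The semi-stable locus $R^{\sst}$ is the union of the affine open sets $R_u=\{u\neq0\}$, where $u\in k[R]$ has weight $n\theta$ for some $n>0$. It has a good quotient
\[
\M=M^{\theta\hsst}(A,\alpha),
\]
which is quasi-projective, and projective if $A$ is finite-dimensional. A point of $R^{\sst}$ lies in the stable locus $R^{\st}$ if and only if its orbit is closed in $R^{\sst}$ and its stabilizer in $PG(\alpha)$ is finite. The action of $PG(\alpha)$ on $R^{\st}$ is proper with scheme-theoretically trivial stabilizers. So $R^{\st}$ is a principal $PG(\alpha)$-bundle over an open subscheme of $\M$ \cite[Prop.~0.9]{MFK}. If $R^{\sst}=R^{\st}$, the trivial line bundle linearized by $\chi_\theta$ descends to an ample line bundle on $\M$.

The stack of families of semi-stable modules of dimension vector $\alpha$ is $\Mst=[R^{\sst}/G]$. Each such family over $T$ has a classifying morphism $T\to\M$.

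\begin{defn}
We call $\M$ \emph{fine} if $R^{\sst}=R^{\st}$ and if $\M$ carries a \emph{universal family}. This is a family $\UU$ such that $g\colon T\to\M$ classifies a family $\EE$ if and only if $\EE\cong g^*\UU\otimes\KK$ for a line bundle $\KK$.
\end{defn}

In this case $(g,\KK)\mapsto g^*\UU\otimes\KK$ is an isomorphism $\M\times B\Gm\to\Mst$. If $R^{\sst}=R^{\st}$ and $\gcd(\alpha)=1$ then $\M$ is fine, because the tautological family on $R^{\st}$ descends after a twist by a character \cite[Prop.~5.3]{Kin}. We call $\theta$ \emph{generic} if the only $0\leq\beta\leq\alpha$ with $\theta(\beta)=0$ are proportional to $\alpha$. So $\M$ is fine if $\theta$ is generic and $\gcd(\alpha)=1$.

\begin{ex}\label{e:subspace}
Let $Q$ have sources $q_1,\ldots,q_m$, each with one arrow to a sink $q_0$. Give the sources dimension $1$ and the sink dimension $r$. For positive integers $a_1,\ldots,a_m$ with sum $|a|$, put $\theta_{q_i}=ra_i$ and $\theta_{q_0}=-|a|$. A representation is a tuple $(v_1,\ldots,v_m)$ of vectors in $k^r$, and $\M$ is the quotient of $(\PP^{r-1})^m$ in the classical correspondence. It is fine if $r\sum_{i\in I}a_i\neq j|a|$ for all subsets $I$ and all $0<j<r$.
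\end{ex}

\begin{ex}\label{e:kronecker}
Let $Q$ have two vertices and $m\geq2$ arrows $1\to2$. Let $\alpha=(2d,3d)$ and $\theta=(3,-2)$. Then $\theta$ is generic, so $\M$ is fine for $d=1$. For $m=2$ the indecomposable representation $M_0$ of dimension vector $(2,3)$ is stable. By Kronecker's classification, $M_0^{\oplus d}$ is then the only semi-stable representation of dimension vector $\alpha$. Letting further arrows act by zero shows that $R^{\sst}\neq\emptyset$ for all $m\geq 2$.
\end{ex}

\section{Quiver Grassmannians}\label{s:grass}

Let $X$ be a finitely generated $A$-module. The functor $\Gr^\alpha(X)$ assigns to $T$ the set of quotients $X\otimes\OO_T\to\EE$ which are families of dimension vector $\alpha$. For finite-dimensional $X$ this is the usual quiver Grassmannian. We denote the tautological quotient by $\QQ$.

Let $P=\bigoplus_iA\epsilon_i\otimes E_i$ with finite-dimensional spaces $E_i$. A point $(M,f)$ of
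\[
\hat R=R\times\prod_i\Hom(E_i,V_i)
\]
is a module $M$ together with a homomorphism $P\to M$. Let $\hat R^0$ be the open subscheme where this homomorphism is surjective. The next lemma is essentially contained in \cite{Rei08,ER,Fed}.

\begin{lem}\label{l:grass}
The functor $\Gr^\alpha(X)$ is represented by a quasi-projective scheme, on which $\bigotimes_i\det(\QQ_i)^{\ell_i}$ is ample whenever all $\ell_i$ are positive. The morphism $\hat R^0\to\Gr^\alpha(P)$ is a principal $G$-bundle.
\end{lem}

\begin{proof}
Add to $Q$ a vertex $*$ and $\dim E_i$ arrows $*\to i$, keeping the relations. Then $\hat R$ is the representation scheme for the dimension vector $(1,\alpha)$, and $PG(1,\alpha)\cong G$. Consider the stability parameter with entry $\sum_i\ell_i\alpha_i$ at $*$ and $-\ell_i$ at $i$. It is negative on the non-zero subrepresentations which vanish at $*$, and positive on the proper subrepresentations which do not. So the stable and the semi-stable locus both equal $\hat R^0$. By Section~\ref{s:moduli}, $\hat R^0$ is a principal $G$-bundle over a quasi-projective scheme, on which the character $\prod_i\det(g_i)^{\ell_i}$ defines an ample line bundle.

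A morphism $T\to\hat R^0$ is a quotient of $P\otimes\OO_T$ with a trivialization of its vector bundles. Hence $\hat R^0/G$ represents $\Gr^\alpha(P)$. If $X=P/K$, then $\Gr^\alpha(X)$ is the closed subscheme of $\Gr^\alpha(P)$ on which the elements of $K$ vanish as sections of $\QQ$.
\end{proof}

Grassmannians of submodules are defined by duality. Write $D=\Hom_k(-,k)$. For a finitely generated right module $X'$ we put $\Gr_\alpha(DX')=\Gr^\alpha(X')$, formed over $A^{\mathrm{op}}$. Its points are the submodules of $DX'$ of dimension vector $\alpha$, and its tautological family is $\mathcal S=\QQ^\vee$. A module $M$ is $\theta$-(semi-)stable if and only if $DM$ is $(-\theta)$-(semi-)stable. So every statement about quotients, applied to $(A^{\mathrm{op}},\alpha,-\theta)$, gives a statement about submodules.

To compare groups we need to say what counts as a correspondence.

\begin{defn}\label{d:presentation}
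A \emph{Gelfand--MacPherson presentation} of $\Mst$ is a triple $(X,H,\Omega)$ as follows. The module $X$ is finitely generated, $H$ is a reductive group which acts rationally on $X$ by $A$-linear automorphisms, and $\Omega\subseteq\Gr^\alpha(X)$ is an $H$-invariant open subscheme. We require that the $H$-equivariant family $\QQ$ defines an isomorphism $[\Omega/H]\to\Mst$.
\end{defn}

Since modules have scalar automorphisms, $H$ always contains a copy of $\Gm$. If $H=\Gm$ acts by scalars, then it acts trivially on $\Gr^\alpha(X)$, and there is no quotient to be taken.

\section{Semi-stable quotients of a projective module}\label{s:projective}

Following \cite{Fra}, put $Q_0^\pm=\{i\mid\pm\theta_i\geq0\}$, $G(\alpha^\pm)=\prod_{i\in Q_0^\pm}\GL(V_i)$, and
\[
P^+=\bigoplus_{i\in Q_0^+}A\epsilon_i\otimes V_i,\qquad I^-=\bigoplus_{i\in Q_0^-}D(\epsilon_iA)\otimes V_i.
\]
The groups $G(\alpha^\pm)$ act on these modules through the spaces $V_i$. For $N\in\Z$ we have equivariant line bundles
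\begin{align*}
\LL_N^+&=\bigotimes_{i\in Q_0}\det(\QQ_i)^{-\theta_i}\otimes\bigotimes_{i\in Q_0^+}\det(V_i^*\otimes\QQ_i)^N&&\text{on }\Gr^\alpha(P^+),\\
\LL_N^-&=\bigotimes_{i\in Q_0}\det(\mathcal S_i)^{-\theta_i}\otimes\bigotimes_{i\in Q_0^-}\det(\mathcal S_i^\vee\otimes V_i)^N&&\text{on }\Gr_\alpha(I^-).
\end{align*}
The scalars act trivially on them. These are the linearizations of \cite[Sect.~7]{Fra}. As they need not be ample, we use Mumford's definition: a point is semi-stable if it lies in the non-vanishing locus of an invariant section of a positive power, and this locus is affine.

We apply Lemma~\ref{l:grass} to $P^+$, so that $\hat R=R\times\prod_{i\in Q_0^+}\End(V_i)$. An element $(g,h)$ of $G\times G(\alpha^+)$ acts by $(M,f)\mapsto(g\cdot M,gfh^{-1})$. Let $R^0\subseteq R$ be the open subscheme of modules generated by the spaces $V_i$ with $i\in Q_0^+$. As in \cite[Sect.~5]{Fra} we have $R^{\sst}\subseteq R^0$, because a non-zero quotient which vanishes on $Q_0^+$ has $\theta<0$.

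\begin{lem}\label{l:weight}
Let $u\in\OO(R^0)$ have weight $n\theta$ with $n>0$. If $u(M)\neq0$ then $M$ is semi-stable.
\end{lem}

\begin{proof}
Suppose that $U\subseteq M$ is a submodule with $\theta(U)>0$. Replace $U$ by the submodule generated by the $U_i$ with $i\in Q_0^+$. This does not decrease $\theta(U)$. Now both $U$ and $M/U$ are generated on $Q_0^+$. Let $\lambda(z)\in G$ act by $z$ on $U$ and by $1$ on a graded complement. Then $\lambda(z)\cdot M$ tends to $U\oplus M/U$ as $z\to0$, and this limit lies in $R^0$. So $u(\lambda(z)\cdot M)=z^{-n\theta(U)}u(M)$ is regular at $z=0$, which forces $u(M)=0$.
\end{proof}

\begin{prop}\label{p:locus}
For every $N\geq1$, the inverse image in $\hat R^0$ of the $\LL_N^+$-semi-stable locus is $R^{\sst}\times G(\alpha^+)$.
\end{prop}

\begin{proof}
Put $\delta(f)=\prod_{i\in Q_0^+}\det(f_i)$. The scheme $\hat R^0$ lies over $R^0$, and its open subscheme $\{\delta\neq0\}$ is $R^0\times G(\alpha^+)$. An invariant section of $(\LL_N^+)^n$ is a function $F$ on $\hat R^0$ with
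\[
F(g\cdot M,gfh^{-1})=\chi_\theta(g)^n\prod_{i\in Q_0^+}\det(g_ih_i^{-1})^{nN}\,F(M,f).
\]
Let $n>0$, and define $u(M)=F(M,\id)$ on $R^0$. Taking $h_i=g_i$ shows that $u$ has weight $n\theta$. Taking $g=1$ shows that
\begin{equation}\label{e:sections}
F(M,f)=\delta(f)^{nN}u(M)
\end{equation}
on $\{\delta\neq0\}$. As $\delta$ is not a zero divisor on $\hat R$, the identity holds on all of $\hat R^0$. By Lemma~\ref{l:weight}, and since $nN>0$, the non-vanishing locus of $F$ lies in $R^{\sst}\times G(\alpha^+)$.

Conversely, let $u\in k[R]$ have weight $n\theta$ with $n>0$. Then \eqref{e:sections} defines an invariant section. Its non-vanishing locus in $\hat R^0$ is the affine scheme $R_u\times G(\alpha^+)$, because $R_u\subseteq R^0$. Its non-vanishing locus in $\Gr^\alpha(P^+)$ is the categorical quotient of this affine scheme by the reductive group $G$, and is therefore affine. The sets $R_u$ cover $R^{\sst}$.
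\end{proof}

We write $\phi\colon R^{\sst}\to\Gr^\alpha(P^+)$ for the morphism $M\mapsto[M,\id]$, and $\psi\colon R^{\sst}\to\Gr_\alpha(I^-)$ for its dual version. For an acyclic quiver without relations these are Franzen's maps.

\section{Sections of the universal family}\label{s:sections}

Throughout this section $\M$ is fine, with universal family $\UU$.

\begin{lem}\label{l:diagonal}
On $\M\times\M$, the sheaf $\CC=\CC(\pr_1^*\UU,\pr_2^*\UU)$ is isomorphic to the structure sheaf of the diagonal $\Delta$.
\end{lem}

\begin{proof}
By \eqref{e:adjunction}, the identity of $\UU$ gives a map $\CC\to\OO_\Delta$. It is non-zero on the fiber at each point of $\Delta$, hence surjective. By Schur's lemma the fibers of $\CC$ have dimension at most one. So $\CC$ is locally cyclic, which means that it is a line bundle on the closed subscheme $\Delta'\supseteq\Delta$ defined by its annihilator.

The identity of $\CC$ gives a homomorphism $\pr_1^*\UU\to\pr_2^*\UU\otimes\CC$ of families over $\Delta'$. It is non-zero at every point, so it is an isomorphism by Lemma~\ref{l:schur}(2). The two families therefore have the same classifying morphism, that is, $\pr_1=\pr_2$ on $\Delta'$. Thus $\Delta'=\Delta$, and $\CC\to\OO_\Delta$ is a surjection of line bundles on $\Delta$.
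\end{proof}

If $\M$ is not projective, the sections of $\UU$ need not form a finitely generated $A$-module. We therefore compactify $\M$, using the bipartite double of $Q$ familiar from the theory of semi-invariants; compare \cite{DZ}.

Let $\tilde Q$ have vertices $(i,0)$ and $(i,1)$ for $i\in Q_0$, and arrows
\[
\iota_i\colon(i,0)\to(i,1)\quad(i\in Q_0),\qquad \tilde a\colon(s(a),0)\to(t(a),1)\quad(a\in Q_1).
\]
A representation $B$ of $\tilde Q$ has two underlying $Q_0$-graded spaces $B^0$ and $B^1$. A representation $L$ of $Q$ gives a representation $\tilde L$ with $\tilde L^0=\tilde L^1=L$, in which $\iota_i$ acts by the identity and $\tilde a$ acts by $L_a$. The functor $L\mapsto\tilde L$ is fully faithful, also for representations in sheaves. Fix an integer $c>\sum_i|\theta_i|\alpha_i$ and put
\[
\tilde\theta(B)=\theta(B^1)+c\,(\dim B^0-\dim B^1).
\]

\begin{lem}\label{l:double}
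A representation $L$ of $Q$ of dimension vector at most $\alpha$ is semi-stable, stable or negative for $\theta$ if and only if $\tilde L$ has the same property for $\tilde\theta$.
\end{lem}

\begin{proof}
A subrepresentation $B\subseteq\tilde L$ satisfies $B^0\subseteq B^1$. If the inclusion is strict then $\tilde\theta(B)<0$ by the choice of $c$. The remaining subrepresentations are the $\tilde U$ for subrepresentations $U\subseteq L$, and $\tilde\theta(\tilde U)=\theta(U)$.
\end{proof}

\begin{lem}\label{l:compactify}
After twisting $\UU$ by a line bundle, there are a projective scheme $\Mbar$, containing $\M$ as an open subscheme, and a family $\FF$ over $\Mbar$ of $\tilde\theta$-semi-stable representations of $\tilde Q$ of dimension vector $(\alpha,\alpha)$, such that:
\begin{enumerate}
\item $\FF|_\M\cong\tilde\UU$;
\item at every point of $\Mbar\setminus\M$, some $\iota_i$ acts non-invertibly.
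\end{enumerate}
\end{lem}

\begin{proof}
We take the closure of $\M$ in a smooth model in the sense of \cite{ER}. Since $\M$ is quasi-projective, we may assume that each $\UU_i$ is generated by $b$ global sections, for some $b$. Let $Q^\sharp$ arise from $\tilde Q$ by adding a vertex $*$ and $b$ arrows from $*$ to each other vertex. Consider the dimension vector $(1,\alpha,\alpha)$ and the parameter
\[
\theta^\sharp(B)=(2|\alpha|+1)\,\tilde\theta(B|_{\tilde Q})+\big(2|\alpha|\dim B_*-\dim B|_{\tilde Q}\big).
\]
On a non-zero proper subrepresentation, the second summand is non-zero and has absolute value at most $2|\alpha|$. It is negative if $B_*=0$. This has three consequences. Semi-stable representations are stable. Their restrictions to $\tilde Q$ are $\tilde\theta$-semi-stable. Finally, a $\tilde\theta$-semi-stable representation, together with $b$ spanning vectors at each vertex, is $\theta^\sharp$-stable.

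As $Q^\sharp$ is acyclic and $(1,\alpha,\alpha)$ is indivisible, the moduli space $Z$ for these data is projective and fine. Normalize its universal family to be trivial at $*$, and let $\FF$ be the restriction to $\tilde Q$. By Lemma~\ref{l:double}, the family $\tilde\UU$ with the chosen sections defines a morphism $j\colon\M\to Z$ with $j^*\FF\cong\tilde\UU$.

The morphism $j$ maps to the open subscheme $Z^0$ on which all $\iota_i$ are invertible. Over $Z^0$ we have $\FF\cong\tilde\EE$ for a family $\EE$ of representations of $Q$, which are semi-stable by Lemma~\ref{l:double}. Let $p\colon Z^0\to M^{\theta\hsst}(kQ,\alpha)$ classify $\EE$. Then $pj$ is induced by the inclusion $R^{\sst}\subseteq R(Q,\alpha)^{\sst}$. This is a closed invariant subscheme, so it has closed image in the good quotient. It lies in the stable locus, where the quotient map is a principal bundle. So $pj$ is a closed immersion by descent. Since $p$ is separated, $j\colon\M\to Z^0$ is a closed immersion too. Let $\Mbar$ be the scheme-theoretic closure of its image in $Z$. Then $\Mbar\cap Z^0=\M$, which gives (1) and (2).
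\end{proof}

Choose an ample line bundle $\OO(1)$ on $\Mbar$. Then $B_n=H^0(\Mbar,\FF(n))$ is a finite-dimensional representation of $\tilde Q$. Let $X_n$ be the quotient of $\bigoplus_iA\epsilon_i\otimes(B^0_{n,i}\oplus B^1_{n,i})$ by the relations
\[
\epsilon_i\otimes x=\epsilon_i\otimes\iota_ix\quad(x\in B^0_{n,i}),\qquad a\otimes x=\epsilon_{t(a)}\otimes\tilde ax\quad(x\in B^0_{n,s(a)}).
\]
This is a finitely presented $A$-module. By construction, for all $A$-modules $L$,
\begin{equation}\label{e:Xn}
\Hom_A(X_n,L)=\Hom_{k\tilde Q}(B_n,\tilde L).
\end{equation}

\begin{rem}\label{r:projective}
If $\M$ is projective, we can take $\Mbar=\M$ and $\FF=\tilde\UU$ for any universal family $\UU$. Then \eqref{e:Xn} shows that $X_n=H^0(\M,\UU(n))$, which is finite-dimensional.
\end{rem}

In the next two statements we omit the pull-backs to $\Mbar\times T$ from the notation.

\begin{lem}\label{l:serre}
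Let $\EE$ be a family of $A$-modules over a scheme $T$. For all sufficiently large $n$,
\[
\CC(X_n,\EE)\cong\pr_{T*}\big(\CC(\FF,\tilde\EE)(n)\big).
\]
\end{lem}

\begin{proof}
By \eqref{e:adjunction} and \eqref{e:Xn} we have $\CC(X_n,\EE)\cong\CC(B_n,\tilde\EE)$. Take the presentation \eqref{e:presentation} of $\CC(\FF,\tilde\EE)$, twist it by $\OO(n)$, and push it forward to $T$. For large $n$ it stays exact, by Serre vanishing for the kernel and the image of its first map. By flat base change and the projection formula, the first map becomes the map which presents $\CC(B_n,\tilde\EE)$.
\end{proof}

\begin{prop}\label{p:X}
For all sufficiently large $n$, the module $X=X_n$ has the following properties.
\begin{enumerate}
\item The sheaf $\CC(X,\UU)$ is a line bundle on $\M$.
\item Every stable module of dimension vector $\alpha$ is a quotient of $X$.
\item Every quotient of $X$ of dimension vector $\alpha$ is semi-stable.
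\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider $\CC(\FF,\tilde\UU)$ on $\Mbar\times\M$. As $L\mapsto\tilde L$ is fully faithful, its restriction to $\M\times\M$ is $\OO_\Delta$ by Lemma~\ref{l:diagonal}. Let $z\in\Mbar\setminus\M$ and $x\in\M$. Then $\FF_z$ is semi-stable, $\tilde\UU_x$ is stable, and they are not isomorphic by Lemma~\ref{l:compactify}(2). By Lemma~\ref{l:schur}(2), the fiber at $(z,x)$ is zero. So $\CC(\FF,\tilde\UU)$ is the structure sheaf of the graph of the inclusion $\M\to\Mbar$. Lemma~\ref{l:serre} gives $\CC(X_n,\UU)\cong\OO(n)|_\M$ for large $n$.

(2) For large $n$ all bundles of $\FF(n)$ are globally generated. Then evaluation at any $x\in\M$ is a surjection $B_n\to\tilde\UU_x$. The corresponding homomorphism $X_n\to\UU_x$ is surjective.

(3) For $\gamma\leq\alpha$ let $T_\gamma\subseteq R(A,\gamma)$ be the open subscheme of negative modules, with its tautological family $\EE$. By Lemmas~\ref{l:double} and~\ref{l:schur}(1), all fibers of $\CC(\FF,\tilde\EE)$ on $\Mbar\times T_\gamma$ vanish. So this sheaf is zero. We apply Lemma~\ref{l:serre} to the finitely many schemes $T_\gamma$. It shows that, for large $n$, we have $\Hom_A(X_n,L)=0$ for all negative modules $L$ of dimension vector at most $\alpha$. Now (3) follows from Lemma~\ref{l:schur}(3).
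\end{proof}

\section{Quivers with many parallel arrows}\label{s:thick}

In this section $A=kQ$.

\begin{defn}
We call $Q$ \emph{thick} for $\alpha$ if, for all vertices $i$ and $j$ (possibly equal), the number of arrows $i\to j$ is either zero or greater than $|\alpha|+\frac14\sum_l\alpha_l^2$. We say that $\alpha$ \emph{splits} if $\alpha=\beta+\gamma$, where all entries of $\beta$ and $\gamma$ are positive and both are dimension vectors of semi-stable representations.
\end{defn}

We assume for the rest of the section that $Q$ is thick for $\alpha$. The empty set has infinite codimension.

\begin{lem}\label{l:codim}
Let $W'\subseteq W$ be $Q_0$-graded spaces, where $W$ has dimension vector at most $\alpha$ and $\theta(W)=0$. Regard the points of $R(W,W')=\bigoplus_a\Hom(W_{s(a)},W'_{t(a)})$ as representations on $W$. If there is a graded subspace $U\subseteq W$ with $\theta(U)>0$ and
\begin{equation}\label{e:common}
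U_{s(a)}=0\quad\text{or}\quad U_{t(a)}\supseteq W'_{t(a)}\qquad\text{for every arrow }a,
\end{equation}
then no point of $R(W,W')$ is semi-stable. Otherwise the complement of the semi-stable locus has codimension greater than $|\alpha|$.
\end{lem}

\begin{proof}
Condition \eqref{e:common} says that $U$ is a subrepresentation of every point of $R(W,W')$. This gives the first claim. If it fails for an arrow $a$, then it fails for all arrows parallel to $a$. Preserving $U$ is then a non-trivial linear condition on the summand of each of these arrows. So the representations which preserve $U$ have codimension greater than $|\alpha|+\frac14\sum_l\alpha_l^2$. The graded subspaces $U$ form finitely many products of Grassmannians, each of dimension at most $\frac14\sum_l\alpha_l^2$. This gives the second claim.
\end{proof}

\begin{lem}\label{l:divisible}
If all $\alpha_i$ are positive, $\gcd(\alpha)>1$ and $R^{\sst}\neq\emptyset$, then $\alpha$ splits.
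\end{lem}

\begin{proof}
Write $\alpha=d\beta$ with $d>1$, and let $W'=W$ have dimension vector $\beta$. Suppose that there is no semi-stable representation on $W$. Then Lemma~\ref{l:codim} gives $U\subseteq W$ with $\theta(U)>0$ and \eqref{e:common}. The subspace $U^{\oplus d}\subseteq W^{\oplus d}$ has the same two properties, which contradicts $R^{\sst}\neq\emptyset$. So $\beta$ admits a semi-stable representation, and by taking direct sums so does $(d-1)\beta$.
\end{proof}

Let $S(i)$ be the one-dimensional representation at $i$ on which all arrows act by zero.

\begin{lem}\label{l:pencil}
Suppose that $\alpha$ splits, and let $i\in Q_0^+$. There are a representation $M'$ and a family $\EE$ over $\PP^1$ of semi-stable representations of dimension vector $\alpha$, with an exact sequence
\[
0\to M'\otimes\OO\to\EE\to S(i)\otimes\OO(-1)\to0.
\]
\end{lem}

\begin{proof}
Since $\alpha$ splits, we have $R^{\sst}\neq\emptyset$ and $\alpha_i\geq2$. Write $V_i=V_i'\oplus kv$ with $v\neq 0$, and put $V'_j=V_j$ for $j\neq i$. Suppose that $U\subseteq V$ has $\theta(U)>0$ and satisfies \eqref{e:common} for the pair $(V,V')$. If $U_i\not\supseteq V_i'$, then $U$ also satisfies \eqref{e:common} for $(V,V)$. If $U_i\supseteq V'_i$, then $U_i\neq0$, so $U+V_i$ satisfies \eqref{e:common} for $(V,V)$; and $\theta(U+V_i)\geq\theta(U)>0$. Both cases contradict $R^{\sst}\neq\emptyset$. By Lemma~\ref{l:codim}, the complement of the semi-stable locus in $R(V,V')$ has codimension at least two.

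Recording the images of $v$, we write $R(V,V')=R(V',V')\times\Xi$ with $\Xi=\bigoplus_{s(a)=i}V'_{t(a)}$. Choose a general $M'\in R(V',V')$. The set of $\xi\in\Xi$ for which $(M',\xi)$ is not semi-stable is either empty or a closed cone of codimension at least two. So there is a linear map $k^2\to\Xi$ which sends no non-zero vector into this set. Put $\EE_i=(V_i'\otimes\OO)\oplus\OO(-1)$ and $\EE_j=V_j\otimes\OO$ for $j\neq i$. Let the arrows act on $V'\otimes\OO$ as in $M'$, and on $\OO(-1)$ through $\OO(-1)\subseteq k^2\otimes\OO\to\Xi\otimes\OO$.
\end{proof}

\begin{prop}\label{p:chern}
Suppose that $\alpha$ splits. Let $X$ be a finitely generated module such that $\dim\Hom_A(X,M)$ takes the same value $r<|\alpha|$ for all $M\in R^{\sst}$. Then there are integers $\sigma_i\geq0$ such that $r=\sum_i\sigma_i\alpha_i$ and
\[
\deg\sHom_A(X,\EE)=\sum_i\sigma_i\deg\EE_i
\]
for every family $\EE$ over $\PP^1$ of semi-stable representations of dimension vector $\alpha$.
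\end{prop}

\begin{proof}
Let $\mathcal V$ be the tautological family on the smooth variety $R^{\sst}$. The sheaf $\CC(X,\mathcal V)$ has constant fiber dimension, so it is locally free. Its dual $\WW$ is a $G$-equivariant vector bundle of rank $r$. It pulls back to $\sHom_A(X,\EE)$ under the morphism $T\to\Mst$ given by a family $\EE$.

We use equivariant Chow rings \cite{EG} with rational coefficients. The ring $A^*_G(R(Q,\alpha))$ consists of the polynomials in the Chern roots $x_{i,1},\ldots,x_{i,\alpha_i}$ of the $\mathcal V_i$ which are symmetric in the variables at each vertex. By Lemma~\ref{l:codim} and the localization sequence, restriction to $A^*_G(R^{\sst})$ is bijective in degrees at most $|\alpha|$. So for $0\leq l\leq|\alpha|$ we can regard $p_l=l!\,\ch_l(\WW)$ as such a polynomial, homogeneous of degree $l$.

Let $\alpha=\beta+\gamma$ be a splitting, and consider the direct sum map
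\[
R(Q,\beta)^{\sst}\times R(Q,\gamma)^{\sst}\to R^{\sst}.
\]
It is equivariant for $G(\beta)\times G(\gamma)\subseteq G$, and it divides the variables into two blocks. By Lemma~\ref{l:codim}, the equivariant Chow ring of the source also agrees with that of a point in degrees at most $|\alpha|$. The pull-back of $\WW$ is a direct sum of two bundles, one from each factor. Hence no monomial of $p_l$ involves variables from both blocks. All entries of $\beta$ and $\gamma$ are positive, so any two distinct variables can be moved into different blocks by permuting the variables at each vertex. By symmetry, no monomial of $p_l$ involves two distinct variables. Thus
\[
p_l=\sum_i\sigma_{l,i}\,(x_{i,1}^l+\ldots+x_{i,\alpha_i}^l)\qquad(1\leq l\leq|\alpha|)
\]
with rational numbers $\sigma_{l,i}$. Put $\sigma_i=\sigma_{1,i}$.

The scalars act trivially on $R^{\sst}$, and with weight one on $\WW$ and on all $\mathcal V_i$. We pull back along the multiplication $G\times\Gm\to G$, and let $y$ be the class of the standard character of $\Gm$. This replaces each $x_{i,\nu}$ by $x_{i,\nu}+y$, and $\ch(\WW)$ by $e^y\ch(\WW)$. Therefore
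\[
p_l(x+y)=\sum_{j=0}^l\binom lj\,y^{l-j}p_j(x)\qquad(1\leq l\leq|\alpha|).
\]
The coefficient of $y^{l-1}x_{i,1}$ gives $\sigma_{l,i}=\sigma_i$. For $l=1$, the coefficient of $y$ gives $\sum_i\sigma_i\alpha_i=p_0=r$.

By Newton's identities, the total Chern class of $\WW$ agrees with $\prod_{i,\nu}(1+x_{i,\nu})^{\sigma_i}$ in degrees at most $|\alpha|$. We have $c_{r+1}(\WW)=0$ and $r+1\leq|\alpha|$. So the coefficient $\binom{\sigma_i}{r+1}$ of $x_{i,1}^{r+1}$ vanishes, which means that $\sigma_i\in\{0,\ldots,r\}$. The degree formula follows by pulling back $c_1(\WW)=\sum_i\sigma_ic_1(\mathcal V_i)$ to $\PP^1$.
\end{proof}

\section{The correspondences}\label{s:correspondence}

We return to an arbitrary algebra $A=kQ/J$. The first theorem contains Franzen's correspondence as the case where $Q$ is acyclic, $J=0$ and $N\gg0$.

\begin{thm}\label{t:general}
Let $N\geq1$, and take (semi-)stability on the Grassmannians with respect to $PG(\alpha^\pm)$ and $\LL_N^\pm$. Then
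\[
\phi(R^{\sst})=\Gr^\alpha(P^+)^{\sst},\qquad\psi(R^{\sst})=\Gr_\alpha(I^-)^{\sst},
\]
and likewise for the stable loci. The maps $\phi$ and $\psi$ induce isomorphisms of stacks and of schemes
\begin{gather*}
[\Gr^\alpha(P^+)^{\sst}/G(\alpha^+)]\cong\Mst\cong[\Gr_\alpha(I^-)^{\sst}/G(\alpha^-)],\\
\Gr^\alpha(P^+)^{\sst}/\!\!/PG(\alpha^+)\cong M^{\theta\hsst}(A,\alpha)\cong\Gr_\alpha(I^-)^{\sst}/\!\!/PG(\alpha^-),
\end{gather*}
which identify the stable parts. The bundle $\LL_N^\pm$ is ample if $N>\max_i(\pm\theta_i)$.
\end{thm}

\begin{proof}
By duality it suffices to treat $\phi$. Write $G=G(\alpha^+)\times G'$. By Proposition~\ref{p:locus},
\[
\Gr^\alpha(P^+)^{\sst}=(R^{\sst}\times G(\alpha^+))/G=R^{\sst}/G'.
\]
So $\phi$ is a $G(\alpha^+)$-equivariant principal $G'$-bundle over the semi-stable locus. This gives the isomorphism of stacks, whose inverse is defined by $\QQ$. It also gives the isomorphism of GIT quotients, since these are categorical quotients. Moreover $\phi$ matches closed orbits with closed orbits and identifies stabilizers, so it matches the stable loci. If $N>\max_i\theta_i$, then every $\det(\QQ_i)$ has a positive exponent in $\LL_N^+$, and Lemma~\ref{l:grass} gives ampleness.
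\end{proof}

\begin{rem}
Both bounds on $N$ are sharp. Let $Q$ have arrows $a\colon1\to2$, $b\colon2\to3$ and $c\colon1\to3$. Let $J=0$, $\alpha=(1,1,1)$ and $\theta=(1,e,-1-e)$ with $e\geq1$. Then $\hat R^0$ is given by $f_1\neq0$, $(a,f_2)\neq0$ and $(b,c)\neq0$. The locus $b=0$ in $\Gr^\alpha(P^+)$ is a projective line on which $\LL_N^+$ has degree $N-e$. So $\LL_N^+$ is ample only for $N>e=\max_i\theta_i$.

For $N=0$, the invariant section $ab^{e+1}$ has an affine plane as its non-vanishing locus. This plane contains points with $f_2=0$, which are not in the image of $\phi$. For $N<0$, a non-zero function of the form \eqref{e:sections} has a pole along $f_2=0$. So there are no semi-stable points, although $R^{\sst}\neq\emptyset$.
\end{rem}

We now come to the correspondence without a group.

\begin{thm}\label{t:fine}
The following are equivalent.
\begin{enumerate}
\item The moduli space $M^{\theta\hsst}(A,\alpha)$ is fine.
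\item The stack $\Mst$ has a Gelfand--MacPherson presentation in which $H=\Gm$ acts by scalars.
\item The stack $\Mst$ has such a presentation in which $X$ is finitely presented and $\Omega$ is all of $\Gr^\alpha(X)$.
\end{enumerate}
If they hold, then there is also a module $Y$, dual to a finitely presented right module, such that the tautological families define isomorphisms of schemes
\[
\Gr^\alpha(X)\xrightarrow{\ \cong\ }M^{\theta\hsst}(A,\alpha)\xleftarrow{\ \cong\ }\Gr_\alpha(Y)
\]
and are universal. If the moduli space is projective, then $X$ and $Y$ can be chosen finite-dimensional. In that case one can take $X=H^0(\M,\UU(n))$, for any universal family $\UU$, any ample $\OO(1)$ and all sufficiently large $n$.
\end{thm}

\begin{proof}
Clearly (3) implies (2). Assume (2), so that $\Mst\cong\Omega\times B\Gm$. Then every point of $R^{\sst}$ has automorphism group $\Gm$. If some semi-stable module were not stable, the direct sum of its stable factors would have a larger automorphism group. So $R^{\sst}=R^{\st}$. Both $\Omega$ and $\M$ are universal for morphisms from $\Mst$ to schemes. Hence $\Omega\cong\M$, and $\QQ$ is a universal family. This proves (1).

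Assume (1), and let $X$ be as in Proposition~\ref{p:X}. Then $\KK=\CC(X,\UU)$ is a line bundle. By \eqref{e:adjunction}, its identity corresponds to a homomorphism
\[
\rho\colon X\otimes\OO_\M\to\UU\otimes\KK.
\]
At a point $x$, this homomorphism spans the one-dimensional space $\Hom_A(X,\UU_x)$. That space contains a surjection by Proposition~\ref{p:X}(2). So $\rho$ is surjective and defines a morphism $h\colon\M\to\Gr^\alpha(X)$.

By Proposition~\ref{p:X}(3), $\QQ$ is a family of semi-stable modules. Let $g\colon\Gr^\alpha(X)\to\M$ be its classifying morphism. Then $gh=\id$, because $h^*\QQ\cong\UU\otimes\KK$. Write $\QQ\cong g^*\UU\otimes\KK'$ with a line bundle $\KK'$. By base change, $\CC(X,g^*\UU)=g^*\KK$. So by \eqref{e:adjunction} the tautological surjection $X\otimes\OO\to\QQ$ equals $(\id\otimes\kappa)\circ g^*\rho$ for a map $\kappa\colon g^*\KK\to\KK'$. This map of line bundles vanishes at no point, so it is an isomorphism. Thus $g^*\rho$ is the tautological quotient, which means that $hg=\id$.

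Hence $g$ is an isomorphism under which $\QQ$ is a universal family. This gives $[\Gr^\alpha(X)/\Gm]\cong\M\times B\Gm\cong\Mst$, which is (3). Condition (1) is preserved under duality, which yields $Y$. The last assertions follow from Remark~\ref{r:projective}.
\end{proof}

\begin{ex}
Consider Example~\ref{e:subspace} with weights as at the end of that example. Normalize $\UU$ to be trivial at $q_1$, and let $\OO(1)$ be the ample bundle given by $\chi_\theta$. Put $b=e_1+nr(a_1,\ldots,a_m)$ with $n$ large, where $e_1,\ldots,e_m$ are the unit vectors. The module $X=H^0(\M,\UU(n))$ is as follows. The space $X_{q_i}$ consists of the $\SL_r$-invariant regular functions on $R^{\sst}$ of multidegree $b-e_i$. The space $X_{q_0}$ consists of the $\SL_r$-equivariant regular maps $R^{\sst}\to k^r$ of multidegree $b$. The arrow $q_i\to q_0$ acts by $u\mapsto uv_i$. So both sides of the classical correspondence are isomorphic to the quiver Grassmannian $\Gr^\alpha(X)$ of this system of $m$ subspaces.
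\end{ex}

The last theorem shows that the situation is different for divisible dimension vectors.

\begin{thm}\label{t:minimal}
Let $\operatorname{char}k=0$ and $A=kQ$. Suppose that $Q$ is thick for $\alpha$ and that $\alpha$ splits. If $(X,H,\Omega)$ is any Gelfand--MacPherson presentation of $\Mst$, then $H$ has a closed subgroup isomorphic to $G(\alpha^+)$.
\end{thm}

\begin{proof}
Let $M\in R^{\sst}$. The fiber over $M$ of the principal $H$-bundle $\Omega\to\Mst$ is the set $O_M$ of surjections $X\to M$ which define a point of $\Omega$. So $O_M$ is a non-empty open subset of $\Hom_A(X,M)$ on which $H$ acts simply transitively. In particular $\dim\Hom_A(X,M)=\dim H$.

Decompose $X=\bigoplus_\lambda X_\lambda\otimes E_\lambda$, where the $E_\lambda$ are the irreducible representations of $H$ which occur and the $X_\lambda$ are $A$-modules. As $X$ is finitely generated, the sum is finite and each $X_\lambda$ is finitely generated. We have
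\[
\Hom_A(X,M)=\bigoplus_\lambda\Hom_A(X_\lambda,M)\otimes E_\lambda^*.
\]
The functions $r_\lambda=\dim\Hom_A(X_\lambda,M)$ are upper semi-continuous on the irreducible variety $R^{\sst}$, and $\sum_\lambda r_\lambda\dim E_\lambda$ is constant. So each $r_\lambda$ is constant.

Fix $M$ and $f\in O_M$. The group $C=\prod_\lambda\GL(\Hom_A(X_\lambda,M))$ acts faithfully on $\Hom_A(X,M)$ and commutes with $H$. So it preserves the unique open $H$-orbit $O_M\cong H$. Define a morphism $\tau\colon C\to H$ by $c\cdot f=\tau(c)^{-1}\cdot f$. It is a homomorphism because the two actions commute. An element of its kernel fixes the dense set $O_M$ pointwise, so it is trivial. Thus $C\cong\prod_\lambda\GL_{r_\lambda}$ is a closed subgroup of $H$, and it suffices to embed $G(\alpha^+)$ into $C$.

If $r_\lambda\geq|\alpha|$ for some $\lambda$, we embed $G(\alpha^+)$ block diagonally into $\GL_{r_\lambda}$. Otherwise Proposition~\ref{p:chern} applies to each $X_\lambda$ and gives integers $\sigma^\lambda_i\geq0$. Let $i\in Q_0^+$, and take the family $\EE$ of Lemma~\ref{l:pencil}. For each $\lambda$ we have an exact sequence
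\[
0\to\Hom_A(X_\lambda,M')\otimes\OO\to\sHom_A(X_\lambda,\EE)\to\Hom_A(X_\lambda,S(i))\otimes\OO(-1)
\]
on $\PP^1$. Its middle term is a vector bundle of degree $-\sigma_i^\lambda$ with fibers $\Hom_A(X_\lambda,\EE_z)$. As $X$ surjects onto $\EE_z$, there are an index $\lambda=\lambda(i)$ and a homomorphism $X_\lambda\to\EE_z$ whose composition with $\EE_z\to S(i)$ is non-zero. For this $\lambda$ the last map of the sequence is non-zero. Its image is a non-zero subsheaf of a direct sum of copies of $\OO(-1)$, so it has negative degree. Its kernel has degree zero. Hence $\sigma_i^{\lambda(i)}\geq1$.

It follows that, for every $\lambda$,
\[
r_\lambda=\sum_j\sigma_j^\lambda\alpha_j\geq\sum_{i\in Q_0^+,\ \lambda(i)=\lambda}\alpha_i.
\]
So $G(\alpha^+)$ embeds block diagonally into $C$.
\end{proof}

By duality, the same holds for Grassmannians of submodules and the group $G(\alpha^-)$.

\begin{cor}
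Let $\operatorname{char}k=0$ and $A=kQ$. Suppose that all $\alpha_i$ are positive, that $Q$ is thick for $\alpha$, and that $R^{\sst}\neq\emptyset$. Put
\[
H_{\min}=\begin{cases}\Gm&\text{if $\gcd(\alpha)=1$ and $\theta$ is generic,}\\ G(\alpha^+)&\text{if $\gcd(\alpha)>1$.}\end{cases}
\]
In both cases $H_{\min}$ is the group of a Gelfand--MacPherson presentation of $\Mst$, and it embeds into the group of every other one.
\end{cor}

\begin{proof}
The first case is Theorem~\ref{t:fine}. The second follows from Theorem~\ref{t:general}, Lemma~\ref{l:divisible} and Theorem~\ref{t:minimal}.
\end{proof}

\begin{ex}
Consider Example~\ref{e:kronecker} in characteristic zero. For $\alpha=(2,3)$, Franzen's theorem gives quotients by $\PGL_2$ and $\PGL_3$, while Theorem~\ref{t:fine} gives $\M\cong\Gr^{(2,3)}(X)$ for every $m\geq2$. The module $X$ cannot be projective. Indeed $\dim\Hom_A(X,M)=1$ for stable $M$, and $1$ is not a non-negative integral combination of $2$ and $3$.

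For $\alpha=(4,6)$ the quiver is thick when $m\geq24$. Then the group of every presentation contains $\GL_4$, although $\gcd(\alpha)=2$. For $m=2$, on the other hand, $\Mst=B\GL_2$ has the presentation with $X=M_0\otimes k^2$ and $H=\GL_2$. So some assumption on the number of arrows is necessary in Theorem~\ref{t:minimal}.
\end{ex}

\end{document}
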